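# Beyond logarithmic rates in high-dimensional covariance deconvolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider estimation of the covariance matrix of a $p$-dimensional random vector from $n$ observations with additive noise of unknown distribution. The known rates for this problem are logarithmic in $n$. We show that dimension breaks this barrier when all one-dimensional projections of the noise obey a common lower bound on their characteristic functions. For every concave bound on the characteristic exponent, we find the minimax risk in high dimension up to absolute constants, for both unstructured and sparse matrices. For ordinary smooth noise the rate is polynomial. The signal need not be Gaussian, and the estimators do not use the bound. For Gaussian signals and supersmooth noise we also find the minimax risk in every unitarily invariant norm, for every rank and all $p\le n^{1-c}$. It passes through four regimes between the univariate rate and the high-dimensional one.

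## 1. Introduction

Large covariance matrices are well understood under direct observation. Let $X_1,\dots,X_n$ be i.i.d. vectors in $\mathbb R^p$ with a bounded covariance matrix $\Sigma$. The normalized Frobenius error $p^{-1/2}\|\hat\Sigma-\Sigma\|$ can then be made of order $\sqrt{p/n}$. If the rows of $\Sigma$ have at most $s$ non-zero entries, it can be made of order $\sqrt{s\log p/n}$ [3]. Much less is known when we only see
$$Y_j=X_j+\varepsilon_j,\qquad j=1,\dots,n,$$
where the errors are i.i.d., independent of the $X_j$, and have an unknown characteristic function $\psi$.

This problem was posed by Belomestny, Trabs and Tsybakov [2]. For Gaussian $X_j$ and $|\psi(u)|\ge\exp(-T(1+|u|_\beta^\beta))$ with $\beta<2$, they constructed thresholding estimators satisfying
$$p^{-1/2}\|\hat\Sigma-\Sigma\|\lesssim\sqrt s\,\Big(\log\frac n{\log p}\Big)^{-(2-\beta)/2},\tag{1}$$
and they proved a corresponding lower bound for bounded $s$. The exponent is that of the univariate problem [4, 18], where the rate stays logarithmic even for ordinary smooth noise. This leaves three questions.

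1. Does the univariate rate really govern the high-dimensional problem?
2. Must the distribution of $X_j$ be known up to $\Sigma$?
3. What are the optimal rates for low-rank matrices and for other norms, and can they be attained without knowing $\beta$?

The lower bound in [2] uses noise with many independent blocks. The $\ell_\beta$-norm permits such noise, whose strength along dense directions grows with $p$. We study the dimension-free form of the assumption. For a concave non-decreasing $h:[0,\infty)\to(0,\infty)$, let $\mathcal H(h)$ be the class of characteristic functions with
$$|\psi(u)|\ge\exp\big(-h(|u|^2)\big),\qquad u\in\mathbb R^p.\tag{2}$$
Thus every one-dimensional projection of the noise satisfies the same univariate condition. No moments or symmetry are required. The choice $h(t)=T(1+t^{\beta/2})$ gives the subclass $\mathcal H'_\beta(T)$ used in [2] for low-rank matrices, which contains isotropic stable laws. The choice $h(t)=T+\gamma\log(1+t)$ describes ordinary smooth noise, including the elliptical errors simulated in [2].

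We show that the high-dimensional problem is governed by the function
$$\rho_h(x)=1\wedge\inf_{t>0}\max\Big\{\frac{h(t)}t,\ \sqrt{x\,e^{h(t)}}\Big\}.\tag{3}$$
For every $h$, the minimax risk is of order $\rho_h(p/n)$ for unstructured matrices when $n\log n\le p^2$. It is of order $\rho_h(s\log p/n)$ for sparse matrices when $p\ge n^2$. For $x\le1$, the two examples give
$$\rho_h(x)\asymp\big(x\log^\gamma(e/x)\big)^{1/(2+\gamma)}\qquad\text{and}\qquad\rho_h(x)\asymp\big(\log(e/x)\big)^{-(2-\beta)/\beta}\tag{4}$$
in the ordinary smooth and supersmooth cases, respectively. So ordinary smooth noise allows a polynomial rate. For supersmooth noise the exponent in (1) improves, and $s$ moves inside the logarithm. Consistency requires only $s\log p=o(n)$, as without noise, whereas (1) needs $s=o((\log n)^{2-\beta})$. Moreover, a log-Sobolev inequality can replace Gaussianity, so neither distribution has to be known.

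The reason is that (2) forces the sample to contain about $ne^{-h(t)}$ disjoint pairs whose noise differences have covariance at most of order $h(t)/t$. In high dimension, concentration of measure lets us search for these pairs without overfitting.

To answer the third question, we describe the whole transition from low to high dimension for Gaussian signals. We find numbers $\delta_1\ge\delta_2\ge\dots$ such that the minimax risk in any unitarily invariant norm is of the order of the norm of $\operatorname{diag}(\delta_j)$. Only about $(\log n)^{\beta/2}$ directions are as hard as the univariate problem.

Several earlier ideas are related. Selecting a subsample of small scatter goes back to Rousseeuw [21]. High dimension is known to help in heteroscedastic mean estimation with spherical errors [6], and in finding a Gaussian noise level when the signal law is known [13, 22]. Gaussian reweighting is used for robust and heteroscedastic mean estimation in [7, 8]. Blind deconvolution with independent noise components, at logarithmic rates, is treated in [10]. Rank-dependent rates for Lévy processes with a known time change appear in [1], and unitarily invariant norms under direct observation in [16]. Our two-point lower bounds extend the frequency matching of [12, 14] and the Chebyshev extrapolation behind the rate $(\log n)^{-3/2}$ in [5]. We use complex analysis to bound a modulus of continuity in the spirit of [19].

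Section 2 introduces the matching estimators, and Section 3 adapts them to sparsity. Section 4 establishes their optimality. Section 5 treats low-rank matrices and general norms, and Section 6 discusses the scope of the results. The longer proofs are in Sections 7 and 8.

*Notation.* We write $|x|$ for the Euclidean norm and $u^{(1)},\dots,u^{(p)}$ for the canonical basis. The Frobenius, nuclear and spectral norms are $\|A\|$, $\|A\|_1$ and $\|A\|_\infty$, and $\langle A,B\rangle=\operatorname{tr}(A^\top B)$. For symmetric $A$, we denote by $\lambda_j(A)$ the $j$th largest eigenvalue and by $A_+$ the positive part. Inequalities between matrices refer to the semi-definite order. We set $\mathcal S=\{\Sigma:0\le\Sigma\le I_p\}$. For a signed measure, $\|\tau\|_{TV}$ is the total mass of $|\tau|$. Throughout, $n\ge2$. Constants $c,C>0$ may change from line to line, and are absolute unless stated otherwise.

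## 2. Matching estimators

Let $\mathcal X$ be the set of laws on $\mathbb R^p$ satisfying the log-Sobolev inequality $\operatorname{Ent}(f^2)\le2\mathbb E|\nabla f|^2$. It contains $\mathcal N(\mu,\Sigma)$ for $\Sigma\in\mathcal S$, all $1$-strongly log-concave laws, and their images under $1$-Lipschitz maps. Other constants are handled by rescaling. We only use the following consequence [15, Ch. 5]: every $1$-Lipschitz function $F$ of $(X_1,\dots,X_n)$ satisfies
$$\mathbb P\big(F-\mathbb EF\ge\sqrt{2x}\big)\le e^{-x}\quad(x>0),\qquad\operatorname{Var}F\le1.\tag{5}$$
In particular, $\Sigma\in\mathcal S$.

A *matching* is a non-empty set $S$ of disjoint pairs of indices. There are at most $n^{2m}$ matchings of size $m$. For a pair $e=\{i<l\}$ put
$$Z_e=(Y_i-Y_l)/\sqrt2=X_e+\varepsilon_e,\qquad M_S=\frac1{|S|}\sum_{e\in S}Z_eZ_e^\top .$$
For fixed $S$, the $X_e$ are i.i.d. and centred with covariance $\Sigma$, and (5) holds for Lipschitz functions of them.

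The first lemma converts the Fourier condition into the existence of a matching with little noise.

**Lemma 1.** *Let $\psi\in\mathcal H(h)$, $t>0$ and $\delta=h(t)/t$. Let $m$ be an integer with $1\le m\le c_0ne^{-h(t)}$, where $c_0$ is a small absolute constant. There are an event $\Omega_0$ of probability at least $1-e^{-m}$ and a matching $S_*$ of size $m$, both determined by the errors and an auxiliary randomization, with the following property. Given $\Omega_0$, the vectors $\varepsilon_e$, $e\in S_*$, are i.i.d. with*
$$|\varepsilon_e|^2\le4\delta p,\qquad\mathbb E[\varepsilon_e\varepsilon_e^\top\mid\Omega_0]\le C\delta I_p.$$

*Proof.* Let $\zeta=\varepsilon_1-\varepsilon_2$ and $G_A\sim\mathcal N(0,A)$. By Jensen's inequality and the concavity of $h$,
$$z(A):=\mathbb Ee^{-\zeta^\top A\zeta/2}=\mathbb E|\psi(G_A)|^2\ge e^{-2h(\operatorname{tr}A)}.$$
Let $A$ minimize $z(\cdot)$ on $\{A\ge0,\ \operatorname{tr}A\le t\}$, and put $z=z(A)\ge e^{-2h(t)}$. Let $\mu$ have density $z^{-1}e^{-x^\top Ax/2}$ with respect to the law of $\zeta$.

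For a unit vector $v$, the function $\theta\mapsto z((1-\theta)A+\theta tvv^\top)$ has a non-negative right derivative at $0$. The integrand is convex in $\theta$, so monotone convergence permits differentiation under the expectation. Together with Jensen's inequality, this gives
$$t\int\langle v,x\rangle^2d\mu\le\int x^\top Ax\,d\mu\le2\log(1/z)\le4h(t).$$
Hence $\int xx^\top d\mu\le4\delta I_p$ and $\mu(|x|^2\le8\delta p)\ge1/2$.

Put $K(x,y)=e^{-(x-y)^\top A(x-y)/2}$. By the Cauchy–Schwarz inequality,
$$\kappa(x):=\mathbb EK(x,\varepsilon_1)=\mathbb E\big[e^{i\langle G_A,x\rangle}\overline{\psi(G_A)}\big]\le\sqrt z,$$
so $\mathbb E\kappa(\varepsilon_1)^2\le z^{3/2}$. Let $b=\lceil z^{-1/2}\rceil\le2z^{-1/2}$. Form $\lfloor n/(2b)\rfloor$ disjoint groups of indices, each with two halves of size $b$. Given the errors, mark each of the $b^2$ cross pairs $(i,l)$ of a group independently with probability $K(\varepsilon_i,\varepsilon_l)\mathbf 1\{|\varepsilon_i-\varepsilon_l|^2\le8\delta p\}$. The number $N$ of marked pairs in a group satisfies
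$$\mathbb EN\ge b^2z/2\ge1/2,\qquad\mathbb EN^2\le b^2z+2b^3z^{3/2}+b^4z^2\le36.$$
Therefore $\mathbb P(N\ge1)\ge1/144$.

From each group with $N\ge1$, take the first marked pair. Given $N\ge1$, the law of its noise difference is at most $144\,b^2z\,\mu\le576\mu$. The groups are independent, and there are at least $\lfloor ne^{-h(t)}/4\rfloor$ of them. By Chernoff's bound, for small $c_0$, at least $m$ groups provide a pair with probability at least $1-e^{-m}$. Take the first $m$ of these pairs. ∎

The statistician does not see $S_*$. However, noise can only inflate a covariance matrix, so it is natural to look for the matching with the least scatter. Set
$$\operatorname{pen}(m)=C_1p/\sqrt m+6\sqrt{\log n},\qquad\hat\ell(B)=\min_S\{\langle B,M_S\rangle+\operatorname{pen}(|S|)\},$$
where the absolute constant $C_1$ is fixed in the next proof. With $\mathcal B=\{B\ge0:\|B\|\le1\}$, define
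$$\hat\Sigma\in\operatorname*{arg\,min}_{\Sigma'\in\mathcal S}\ \sup_{B\in\mathcal B}|\langle B,\Sigma'\rangle-\hat\ell(B)|,\qquad\tilde S\in\operatorname*{arg\,min}_S\{\operatorname{tr}M_S+2\sqrt p\operatorname{pen}(|S|)\}.$$
Let $\tilde\Sigma$ be $M_{\tilde S}$ with its eigenvalues truncated at $1$. Computing $\tilde\Sigma$ requires one minimum-weight matching of each size, with weights $|Y_i-Y_l|^2$. This takes polynomial time [9].

The following oracle inequality makes no assumption on the distribution of the noise.

**Theorem 2.** *Let the law of $X_j$ belong to $\mathcal X$, and put $\Delta=\min_S\{\|M_S-\Sigma\|+\operatorname{pen}(|S|)\}$. With probability at least $1-2n^{-2}$,*
$$\|\hat\Sigma-\Sigma\|\le3\Delta\qquad\text{and}\qquad\|\tilde\Sigma-\Sigma\|_1\le4\sqrt p\,\Delta.$$

*Proof.* Condition on the errors and fix $S$ of size $m$. Let $\mathbf X$ and $\mathbf Z$ be the $m\times p$ matrices with rows $X_e$ and $Z_e$. Put
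$$D=\Sigma-\mathbf Z^\top\mathbf Z/m,\qquad G=\|D_+\|=\sup_{B\in\mathcal B}\langle B,D\rangle.$$
Where $G>0$, its gradient in $\mathbf Z$ is $-2\mathbf ZB/m$ with $B=D_+/G$. Since $BDB\ge0$,
$$\|\mathbf ZB\|^2/m=\operatorname{tr}\big(B(\Sigma-D)B\big)\le\operatorname{tr}(B\Sigma B)\le1.$$
Thus $G$ is $2/\sqrt m$-Lipschitz, whatever the errors are.

Let $\Pi$ project $\mathbb R^m$ onto the column space of $\mathbf Z-\mathbf X$, which has dimension at most $p$. Then $\mathbf Z^\top\mathbf Z\ge\mathbf Z^\top(I_m-\Pi)\mathbf Z=\mathbf X^\top(I_m-\Pi)\mathbf X$, so
$$G\le\|\Sigma-\mathbf X^\top\mathbf X/m\|+\sqrt p\,\|\Pi\mathbf X\|_\infty^2/m.$$
The first term has mean at most $Cp/\sqrt m$, because $\mathbb E|X_e|^4\le Cp^2$. Applying (5) to $u^\top\mathbf Xv$ on $1/4$-nets of the unit spheres of $\operatorname{range}\Pi$ and $\mathbb R^p$ gives $\mathbb E\|\Pi\mathbf X\|_\infty^2\le Cp$. Since also $G\le\sqrt p$, we obtain $\mathbb EG\le C_1p/\sqrt m$.

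Now use (5) with $x=4m\log n$ and a union bound. With probability at least $1-2n^{-2}$,
$$\|(\Sigma-M_S)_+\|\le\operatorname{pen}(|S|)\quad\text{for all }S.$$
On this event, $0\le\hat\ell(B)-\langle B,\Sigma\rangle\le\Delta$ for all $B\in\mathcal B$. So the positive and negative parts of $\hat\Sigma-\Sigma$ have norm at most $2\Delta$, which proves the first claim. On the same event,
$$\|M_{\tilde S}-\Sigma\|_1=\operatorname{tr}(M_{\tilde S}-\Sigma)+2\operatorname{tr}(\Sigma-M_{\tilde S})_+\le\min_S\{\operatorname{tr}(M_S-\Sigma)+2\sqrt p\operatorname{pen}(|S|)\}\le2\sqrt p\,\Delta.$$
Truncation at most doubles this error, since $\operatorname{tr}(M_{\tilde S}-I_p)_+\le\operatorname{tr}(M_{\tilde S}-\Sigma)_+$. ∎

The first term in (3) decreases in $t$ and the second is non-decreasing. They cross at a unique point $t_*=t_*(x)$, where the infimum is attained. Also $\rho_h(x)\ge1\wedge\sqrt x$, and $\rho_h(ax)\le\sqrt a\,\rho_h(x)$ for $a\ge1$.

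**Corollary 3.** *If in addition $\psi\in\mathcal H(h)$, then*
$$p^{-1/2}\,\mathbb E\|\hat\Sigma-\Sigma\|+p^{-1}\,\mathbb E\|\tilde\Sigma-\Sigma\|_1\le C\Big(\rho_h(p/n)+\sqrt{\frac{\log n}p}\Big).$$

*Proof.* Both normalized losses are at most $1$, so we may assume that $\rho=\rho_h(p/n)$ is small. Apply Lemma 1 with $t=t_*$, so that $\delta=\rho$, and with $m=\lfloor c_0p/\rho^2\rfloor$. Expand $M_{S_*}-\Sigma$ into signal, cross and noise terms. Given $\Omega_0$, their mean squared norms are at most $Cp^2/m$, $C\rho p^2/m$ and $C\rho^2(p+p^2/m)$. Hence $\mathbb E[\Delta\mid\Omega_0]\le C(\rho\sqrt p+\sqrt{\log n})$. The exceptional events have probability at most $e^{-m}+2n^{-2}\le C\rho$. ∎

## 3. Sparse covariance matrices

Let $\mathcal S(s)$ consist of the matrices in $\mathcal S$ with at most $s$ non-zero entries in each row. For $p\gg n$, every observation may contain gross errors in some coordinates. We therefore use sparse test vectors and truncate each term.

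Put $H=(2s+1)\log(3np^2)$ and $q=\lceil\sqrt{p\log n}\rceil$. Let $\mathcal V$ be an $(np)^{-1}$-net of the set of vectors with norm at most $1$ and at most $2s+1$ non-zero entries. We can choose it with $\log|\mathcal V|\le H$. Let $\mathcal W$ be the set of $p\times q$ matrices $W$ with columns $w_a\in\mathcal V$ and $\|W\|_\infty\le3$. For a matching $S$ of size $m$, set
$$\ell_W(\Sigma)=\frac1q\sum_{a=1}^qw_a^\top\Sigma w_a,\qquad Q_S(W)=\frac1{mq}\sum_{e\in S}\sum_{a=1}^q\min\Big\{\langle w_a,Z_e\rangle^2,\sqrt{m/H}\Big\}.$$
With $\pi_m=\sqrt{H/m}+\sqrt{(\log n)/q}$ and an absolute constant $C_2$ fixed in the proof, define
$$\hat\ell_W=\min_S\{Q_S(W)+C_2\pi_{|S|}\},\qquad\hat\Sigma_s\in\operatorname*{arg\,min}_{\Sigma'\in\mathcal S(s)}\ \max_{W\in\mathcal W}|\ell_W(\Sigma')-\hat\ell_W|.$$

**Theorem 4.** *Let the law of $X_j$ belong to $\mathcal X$, with $\Sigma\in\mathcal S(s)$, and let $\psi\in\mathcal H(h)$. Then*
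$$p^{-1/2}\,\mathbb E\|\hat\Sigma_s-\Sigma\|\le C\Big(\rho_h\Big(\frac{s\log(np)}n\Big)+\Big(\frac{\log n}p\Big)^{1/4}\Big).$$

The proof is in Section 7.1.

## 4. Minimax optimality

Define
$$\mathcal R(s)=\inf_{\check\Sigma}\sup\,p^{-1/2}\,\mathbb E\|\check\Sigma-\Sigma\|.$$
The infimum is over all estimators. The supremum is over all $\psi\in\mathcal H(h)$ and all signal laws in $\mathcal X$ with $\Sigma\in\mathcal S(s)$. The case $s=p$ is the unstructured problem.

**Theorem 5.** *Let $p\ge32$ and $2\le s\le p$. For every concave non-decreasing $h>0$,*
$$c\,\rho_h\Big(\frac pn\Big)\le\mathcal R(p)\le C\Big(\rho_h\Big(\frac pn\Big)+\sqrt{\frac{\log n}p}\Big),$$
$$c\,\rho_h\Big(\frac{s\log(ep/s)}n\Big)\le\mathcal R(s)\le C\Big(\rho_h\Big(\frac{s\log(np)}n\Big)+\Big(\frac{\log n}p\Big)^{1/4}\Big).$$
*In particular, with absolute constants,*
$$\mathcal R(p)\asymp\rho_h(p/n)\ \text{ if }n\log n\le p^2,\qquad\mathcal R(s)\asymp\rho_h(s\log p/n)\ \text{ if }p\ge n^2.$$
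*The lower bounds already hold for Gaussian signals, symmetric noise and the smaller loss $p^{-1}\|\check\Sigma-\Sigma\|_1$.*

The upper bounds are Corollary 3 and Theorem 4. The lower bounds are proved in Section 8.1. The two equivalences follow from $\rho_h(x)\ge1\wedge\sqrt x$. In the sparse case, note that both bounds are of order one for $s\ge n$, while $\log(ep/s)\asymp\log(np)\asymp\log p$ for $s<n\le\sqrt p$.

For specific $h$, the range of optimality is much wider. For $\mathcal H'_\beta(T)$, the additive terms are negligible once $p\ge(\log n)^{8/\beta}$. For ordinary smooth noise, the additive term in the unstructured bound is itself optimal.

**Corollary 6.** *Let $h(t)=T+\gamma\log(1+t)$ with $T,\gamma>0$, and let $\kappa\ge1$. For $p$ large enough and $p\le n\le p^\kappa$,*
$$\mathcal R(p)\asymp\Big(\frac pn\log^\gamma\frac{en}p\Big)^{1/(2+\gamma)}+\sqrt{\frac{\log p}p},$$
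*with constants depending only on $T,\gamma,\kappa$. The same rate is minimax for the loss $p^{-1}\|\check\Sigma-\Sigma\|_1$, and the polynomial-time estimator $\tilde\Sigma$ attains it.*

In view of (4) and Theorem 5, only the lower bound $\sqrt{\log p/p}$ remains to be shown. It is proved in Section 8.3.

## 5. Low-rank matrices and unitarily invariant norms

In this section $X_j\sim\mathcal N(0,\Sigma)$ and $\psi\in\mathcal H'_\beta(T)$, where $0<\beta<2$. Let $\mathcal S_r=\{\Sigma\in\mathcal S:\operatorname{rank}\Sigma\le r\}$. For $L\ge1$, define
$$d_j=\sqrt{j\,(j\wedge L)},\qquad t_j=\big(L\vee(Ld_j)^{2/(2+\beta)}\big)\wedge L^{2/\beta},\qquad\delta_j=\delta_j(L,\beta)=t_j^{-1+\beta/2}.$$
Explicitly,
$$\delta_j=\begin{cases}L^{-(2-\beta)/2},&j\le L^{\beta/2},\\(jL)^{-(2-\beta)/(2+\beta)},&L^{\beta/2}\le j\le L,\\(j^{1/2}L^{3/2})^{-(2-\beta)/(2+\beta)},&L\le j\le L^{(4-\beta)/\beta},\\L^{-(2-\beta)/\beta},&j\ge L^{(4-\beta)/\beta}.\end{cases}$$
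Let $E_r(L)=\operatorname{diag}(\delta_1,\dots,\delta_r,0,\dots,0)\in\mathbb R^{p\times p}$.

We use a minimum distance construction in the sense of Yatracos [25]. Let $P_n$ be the empirical law of $(Y_{2i}-Y_{2i-1})/\sqrt2$, $i\le n/2$. Put $L=\log(n/p)$ and $J=\lceil e^{L/2}\rceil$, and define
$$d(P,P')=\sup_{B\in\mathbb R^{J\times p}}\big|P(|By|\le1)-P'(|By|\le1)\big|.$$
Let $\mathcal K$ be the set of $\Sigma'\in\mathcal S_r$ such that $d(\mathcal N(0,\Sigma')*\nu',P_n)\le e^{-L/8}$ for some probability measure $\nu'$.

For $M\in\mathcal K$, let $b(M)$ be the smallest $b$ in the grid $\{2i/N:1\le i\le N\}$, where $N=\lceil\log L\rceil\vee1$, such that
$$\lambda_j(\Sigma'-M)\le\delta_j(L,b)\quad\text{for all }\Sigma'\in\mathcal K\text{ and all }j.$$
The value $b=2$ always qualifies. Let $\bar\Sigma$ minimize $b(M)$ over $\mathcal K$, and put $\bar\Sigma=0$ if $\mathcal K$ is empty. This estimator depends neither on $(\beta,T)$ nor on the loss. Our bound holds for any choice of minimizer, with outer expectation if needed.

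**Theorem 7.** *There are $c,C>0$, depending only on $\beta$ and $T$, such that for all $1\le r\le p\le n/3$ and every unitarily invariant norm $\|\cdot\|_*$,*
$$c\,\|E_r(\log n)\|_*\le\inf_{\check\Sigma}\sup\mathbb E\|\check\Sigma-\Sigma\|_*\le\sup\mathbb E\|\bar\Sigma-\Sigma\|_*\le C\,\|E_r(\log(n/p))\|_*.$$
*The suprema are over $\mathcal S_r\times\mathcal H'_\beta(T)$. The lower bound already holds for diagonal matrices.*

The proof is in Sections 7.3 and 8.3. The two sides have the same order whenever $p\le n^{1-\epsilon}$ for a fixed $\epsilon>0$. In that range the spectral norm risk equals the univariate rate $\delta_1$, and sparsity of $\Sigma$ brings no improvement in any of these norms. For $\beta\ne2/3$, the Frobenius risk is of order
$$\sqrt r\,\delta_r+\sqrt{r\wedge L^{\beta/2}}\,\delta_1 .$$
Hence the low-rank rate $\sqrt r(\log n)^{-1+\beta/2}$ of [2, Section 5.2] is optimal only for $r\lesssim(\log n)^{\beta/2}$. For $\beta<2/3$, the order of the risk does not grow at all as $r$ increases from $L^{\beta/2}$ to $L$. For $r=p$, Theorems 5 and 7 together determine the Frobenius risk for all $n\ge3p$.

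The upper bound rests on a dimension-free stability property of the Gaussian factor.

**Proposition 8.** *Let $P=\mathcal N(0,\Sigma)*\nu$ and $P'=\mathcal N(0,\Sigma')*\nu'$ with $\Sigma,\Sigma'\in\mathcal S$. Let $\nu'$ be arbitrary. Assume that the characteristic function of $\nu$ is real and at least $e^{-g(|u|^2)}$, where $g(t)=2T(1+t^{\beta/2})$. If $L\ge L_0(\beta,T)$ and $d(P,P')\le e^{-L/10}$, then*
$$\lambda_j(\Sigma'-\Sigma)\le C(\beta,T)\,\delta_j(L,\beta),\qquad j=1,\dots,p.$$

## 6. Discussion

### 6.1. Adaptation

None of our estimators uses $h$. For the class (2), adaptation to the noise, an issue raised in [2, Section 5.1], is therefore free. This is possible because the bias has a known sign. The estimators $\hat\Sigma_s$ and $\bar\Sigma$ do use $s$ and $r$, and all estimators use the normalization of the signal.

### 6.2. Scope and open questions

For sublinear $h$, condition (2) cannot hold uniformly in $p$ for noise with i.i.d. non-degenerate coordinates. Our results therefore do not conflict with the lower bound of [2], which concerns the larger $\ell_\beta$ class. Together they show that the univariate rate persists only through a few directions or through noise of that independent type.

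Three points remain open. We do not know the optimal additive term in Theorem 4. The bounds of Theorem 7 need not match when $n=p^{1+o(1)}$. Finally, among our estimators only $\tilde\Sigma$ is known to run in polynomial time. Since $\|D\|^2\le\|D\|_1\|D\|_\infty$, it has a polynomial Frobenius rate under ordinary smooth noise, but this argument gives only half the optimal exponent.

## 7. Proofs of the upper bounds

### 7.1. Proof of Theorem 4

Write $\rho=\rho_h(H/n)$. We may assume that $\rho+((\log n)/p)^{1/4}$ is smaller than any given absolute constant.

*Step 1: All matchings.* Condition on the errors, and let $\bar Q_S(W)$ be the conditional mean of $Q_S(W)$. The square root of $Q_S(W)$ is a $3(mq)^{-1/2}$-Lipschitz function of the $X_e$. Its mean differs from $\bar Q_S(W)^{1/2}$ by at most its standard deviation. Use (5) with $x=qH+4m\log n$ and a union bound. With probability at least $1-4n^{-2}$,
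$$\big|Q_S(W)^{1/2}-\bar Q_S(W)^{1/2}\big|\le C\pi_{|S|}\quad\text{for all }S\text{ and }W.\tag{6}$$

For $|w|\le1$, the variable $V=\langle w,X_e\rangle$ is centred, with variance $\sigma^2\le1$ and $\mathbb EV^4\le C$. For all $y\in\mathbb R$ and $M>0$,
$$\sigma^2-C/M\le\mathbb E\min\{(V+y)^2,M\}\le\sigma^2+\min\{y^2,M\}.\tag{7}$$
The right inequality follows from Jensen's inequality. The left one is trivial for $M<32$, so let $M\ge32$. If $|y|\le\sqrt M/2$, use $((V+y)^2-M)_+\le16V^4/M$. Otherwise the expectation is at least $(M/16)\,\mathbb P(|V|\le\sqrt M/4)\ge M/16-1\ge1$.

Take $M=\sqrt{m/H}$. Since $\ell_W(\Sigma)\le1$, (6) and (7) give $Q_S(W)\ge\ell_W(\Sigma)-C_2\pi_{|S|}$ for an absolute constant $C_2$. Thus $\hat\ell_W\ge\ell_W(\Sigma)$.

*Step 2: One good matching.* Apply Lemma 1 with $t=t_*(H/n)$ and $m=\lfloor c_0H/\rho^2\rfloor$. An average of $m$ i.i.d. variables in $[0,M]$ with mean $\mu$ exceeds $2\mu+Mx/m$ with probability at most $e^{-x}$. Take $x=2H$. Given $\Omega_0$, with probability at least $1-e^{-H}$,
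$$\max_{w\in\mathcal V}\frac1m\sum_{e\in S_*}\min\{\langle w,\varepsilon_e\rangle^2,M\}\le C\rho+2\sqrt{H/m}.$$
By (6) and (7), it follows that
$$0\le\hat\ell_W-\ell_W(\Sigma)\le\Delta':=C\big(\rho+((\log n)/p)^{1/4}\big)\quad\text{for all }W,$$
outside an event of probability at most $e^{-m}+5/n\le C\rho$. Consequently, $D=\hat\Sigma_s-\Sigma$ satisfies $\max_W|\ell_W(D)|\le2\Delta'$.

*Step 3: From the tests to the norm.* We use the column selection theorem of Youssef [26, Theorem 1.1]. A matrix $U$ with non-zero columns has at least $\lfloor\|U\|^2/(4\|U\|_\infty^2)\rfloor$ columns which, after normalization to unit length, form a matrix of spectral norm at most $3$.

Put $\lambda=\|D\|/\sqrt p$, and suppose that $p\lambda^2\ge11q$. The columns of $D$ with length at least $\lambda/2$ contribute at least $3p\lambda^2/4$ to $\|D\|^2$, and $\|D\|_\infty\le1$. So we can select $2q$ of them such that the vectors $v_a=Du^{(a)}/|Du^{(a)}|$ form a matrix of spectral norm at most $3$.

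The vectors $w_a^\pm=(u^{(a)}\pm v_a)/2$ have norm at most $1$ and at most $2s+1$ non-zero entries. Moreover,
$$(w_a^+)^\top Dw_a^+-(w_a^-)^\top Dw_a^-=|Du^{(a)}|\ge\lambda/2.$$
Hence one of them, say $w_a$, satisfies $|w_a^\top Dw_a|\ge\lambda/4$. Keep $q$ indices for which $w_a^\top Dw_a$ has the same sign. The resulting matrix has spectral norm at most $2$. Rounding its columns to $\mathcal V$ gives $W\in\mathcal W$ with $|\ell_W(D)|\ge\lambda/4-2/n$.

In all cases, therefore, $\lambda\le8\Delta'+8/n+\sqrt{11q/p}$. This proves the theorem. ∎

### 7.2. Proof of Proposition 8

Put $\Lambda=L/10$, $D=\Sigma'-\Sigma$ and $\lambda=\lambda_j(D)$. We may assume $\lambda>0$.

*Step 1: The case $j\le L^{\beta/2}$.* It suffices to treat $j=1$. Let $v$ be a top unit eigenvector of $D$, and put $\sigma=v^\top\Sigma v$ and $U=\sqrt\Lambda$. Let $f(y)=F(|\langle v,y\rangle|)$ with $F(x)=\cos(Ux)e^{-x^2/2}$. Integration by parts gives
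$$|Pf-P'f|\le e^{-\Lambda}\int_0^\infty|F'|\le2(U+1)e^{-\Lambda}.$$
For $G\sim\mathcal N(0,1)$, the quantity $Pf$ is the mean of the characteristic function of $P$ at $(U+G)v$. Put
$$m(\sigma)=\mathbb Ee^{-\sigma(U+G)^2/2}=(1+\sigma)^{-1/2}\exp\Big(-\frac{\sigma U^2}{2(1+\sigma)}\Big)\ge2^{-1/2}e^{-\Lambda/4}.$$
Under the weight $e^{-\sigma(U+G)^2/2}/m(\sigma)$, the second moment of $U+G$ is at most $\Lambda+1$. Jensen's inequality gives $Pf\ge m(\sigma)e^{-g(\Lambda+1)}$. On the other hand, $P'f\le m(\sigma+\lambda)\le m(\sigma)e^{-\lambda\Lambda/8}$. Therefore
$$e^{-g(\Lambda+1)}\le e^{-\lambda\Lambda/8}+3(U+1)e^{-3\Lambda/4}.$$
For large $L$, the last term is at most half the left side. Hence $\lambda\le8(g(\Lambda+1)+1)/\Lambda\le C\delta_1$.

*Step 2: A Laplace transform.* Let $L^{\beta/2}\le j\le j_*:=\lceil L^{(4-\beta)/\beta}\rceil$. Note that $j_*\le J$ for large $L$. Larger $j$ follow by monotonicity, since $\delta_j$ is constant from $j_*$ on.

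Project onto the span $V\cong\mathbb R^j$ of the top $j$ eigenvectors of $D$. The compression $D_V$ is at least $\lambda I_j$. The projections of $P$ and $P'$ are the laws of $X+\xi$ and $X+\zeta$, where $X\sim\mathcal N(0,\Sigma_V)$. Here $\xi$ follows the projection of $\nu$, and $\zeta$ follows the projection of $\nu'$ convolved with $\mathcal N(0,D_V)$. The function
$$\Phi(z)=\mathbb Ee^{-z|\xi|^2/2}-\mathbb Ee^{-z|\zeta|^2/2}$$
is holomorphic and bounded by $2$ on $\operatorname{Re}z>0$.

We use the Gaussian integral
$$\mathbb Ee^{-(x+X)^\top A(x+X)/2}=\det(I+A\Sigma_V)^{-1/2}e^{-x^\top(A^{-1}+\Sigma_V)^{-1}x/2},\qquad A>0.\tag{8}$$
For $0<z\le\omega:=\min\{1/2,\sqrt{\Lambda/(2j)}\}$, put
$$f_z(y)=\det(I-z\Sigma_V)^{-1/2}\exp\big(-\tfrac z2\,y^\top(I-z\Sigma_V)^{-1}y\big).$$
By (8), for every $x$,
$$\mathbb Ef_z(x+X)=e^{-z|x|^2/2},\qquad\mathbb Ef_z(x+X)^2\le\det(I-z^2\Sigma_V^2)^{-1/2}\le e^{jz^2}\le e^{\Lambda/2}.$$
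The level sets of $f_z$ are controlled by the distance $d$. Together with Markov's inequality, this yields
$$|\Phi(z)|\le\int_0^\infty\min\{e^{-\Lambda},e^{\Lambda/2}a^{-2}\}\,da=2e^{-\Lambda/4},\qquad0<z\le\omega.$$

*Step 3: Analytic continuation.* The map $z\mapsto\sqrt{z^2-\omega^2}$ sends the right half-plane, slit along $(0,\omega]$, conformally onto the right half-plane. The slit goes to $[-i\omega,i\omega]$. So its harmonic measure at a real point $y>\omega$ is $\frac2\pi\arcsin(\omega/y)\ge2\omega/(\pi y)$. The two-constants theorem [20, Section 4.3] gives
$$|\Phi(y)|\le2\exp\Big(-\frac\Lambda{2\pi}\min\Big\{1,\frac\omega y\Big\}\Big),\qquad y>0.\tag{9}$$

Put $k_j=t_j^{\beta/2}$. In the present range of $j$,
$$L^{\beta/2}\le k_j\le j\wedge L,\qquad k_jt_j\le Ld_j,\qquad j\omega\ge d_j/5.$$
Take $y=t/j$ with $t=\theta t_j$ and $0<\theta\le1$. Then the exponent in (9) is at most $-k_j/(100\pi)$. For small $\theta=\theta(\beta,T)$ and large $L$, we have $g(t)+\log4\le k_j/(100\pi)$. Hence $|\Phi(y)|\le\frac12e^{-g(t)}$.

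Jensen's inequality, as in Lemma 1, gives $\mathbb Ee^{-y|\xi|^2/2}\ge e^{-g(t)}$. Formula (8) gives $\mathbb Ee^{-y|\zeta|^2/2}\le(1+y\lambda)^{-j/2}$. It follows that
$$(1+t\lambda/j)^{j/2}\le2e^{g(t)}\le e^{k_j/2}.$$
Since $k_j\le j$, we conclude that $\lambda\le2k_j/t=2\delta_j/\theta$. ∎

### 7.3. Proof of the upper bound in Theorem 7

Constants here depend on $\beta$ and $T$. The claim is trivial for bounded $L$, so let $L$ be large. The law $P$ of $(Y_2-Y_1)/\sqrt2$ has the form required in Proposition 8, since its noise factor is $|\psi(u/\sqrt2)|^2$.

The sets $\{|By|\le1\}$ are given by one inequality of degree two in $Jp$ parameters. Their VC dimension is therefore at most $CJp$ [11]. Hence $\mathbb E\,d(P_n,P)\le C\sqrt{Jp/n}\le Ce^{-L/4}$ [24, Theorem 8.3.23]. Outside an event of probability $Ce^{-L/8}$, we thus have $d(P_n,P)\le e^{-L/8}$. Then $\Sigma\in\mathcal K$, and Proposition 8 gives
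$$\lambda_j(\Sigma'-\Sigma)\le C\delta_j(L,\beta)\quad\text{for all }\Sigma'\in\mathcal K\text{ and all }j.\tag{10}$$

The function $b\mapsto\log\delta_j(L,b)$ is continuous and piecewise smooth. In each regime, its derivative lies between $\frac12\log L$ and $2b^{-2}\log L$. By the lower bound on the derivative, (10) implies $b(\bar\Sigma)\le b(\Sigma)\le\beta+C/\log L$. By the upper bound,
$$\lambda_j(\Sigma-\bar\Sigma)\le\delta_j(L,b(\bar\Sigma))\le C\delta_j(L,\beta).$$

Combine this with (10) for $\Sigma'=\bar\Sigma$. The positive and negative parts of $\bar\Sigma-\Sigma$ have rank at most $r$, and their $j$th eigenvalues are at most $C\delta_j$. Hence $\|\bar\Sigma-\Sigma\|_*\le C\|E_r(L)\|_*$. The exceptional event contributes no more, because $e^{-L/8}\le C\min_j\delta_j$. ∎

## 8. Proofs of the lower bounds

### 8.1. Proof of the lower bounds in Theorem 5

The unstructured bound is the case $s=p$. Put $x=s\log(ep/s)/n$, $\rho=\rho_h(x)$ and $t_*=t_*(x)$.

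*Step 1: A packing.* Let $k=\min\{s-1,\lfloor p/32\rfloor\}$ and $w=\lfloor\lfloor p/2\rfloor/k\rfloor\ge16$. Take $k$ left groups and $k$ right groups of $w$ vertices each. Join every left group to every right group by a perfect matching. This gives a family of $k$-regular bipartite graphs with $N=k^2w$ edges.

A uniformly random member contains $l$ prescribed edges with probability at most $(e/w)^l$, because $w!/(w-i)!\ge(w/e)^i$. So it shares at least $N/2$ edges with a fixed member with probability at most $(4e/w)^{N/2}$. Greedy selection gives $M$ graphs, any two sharing fewer than $N/2$ edges, with
$$\log M\ge\tfrac N2\log\frac w{4e}\ge\max\{3,\ c\,ps\log(ep/s)\}.$$

By Marcus, Spielman and Srivastava [17], every $k$-regular bipartite graph has a signing whose adjacency matrix has spectral norm at most $2\sqrt k$. Divide these matrices by $2\sqrt k$ and pad them with zeros. We obtain symmetric $p\times p$ matrices $A_1,\dots,A_M$ with at most $s-1$ non-zero entries per row and $\|A_i\|_\infty\le1$. For $i\ne l$,
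$$\|A_i-A_l\|_1\ge\tfrac12\|A_i-A_l\|^2\ge N/(4k)\ge cp.$$

*Step 2: The hypotheses.* Let $\theta\le1/4$ be a small absolute constant, and put $\eta=e^{-h(t_*)}$ and $\Gamma_i=\theta\rho(I_p+A_i)$. Take the signal $\mathcal N(0,\Sigma_i)$ with $\Sigma_i=I_p-\Gamma_i\in\mathcal S(s)$. Take the noise $(1-\eta)\mathcal N(0,\Gamma_i)+\eta\mathcal N(0,0)$.

Its characteristic function is at least $\max\{e^{-\rho|u|^2},\eta\}$. For $|u|^2\le t_*$, concavity gives $\rho|u|^2\le|u|^2h(t_*)/t_*\le h(|u|^2)$. For $|u|^2\ge t_*$, we have $\eta\ge e^{-h(|u|^2)}$. So (2) holds.

The observations have law $P_i=(1-\eta)\mathcal N(0,I_p)+\eta\mathcal N(0,\Sigma_i)$. By convexity of the Kullback–Leibler divergence and $\eta\rho^2\le x$,
$$n\,\mathrm{KL}\big(P_i,\mathcal N(0,I_p)\big)\le n\eta\|\Gamma_i\|^2\le4\theta^2ps\log(ep/s).$$
This is at most $\frac14\log M$ for small $\theta$. Since $\|\Sigma_i-\Sigma_l\|_1\ge c\theta\rho p$, Fano's lemma [23, Ch. 2] completes the proof. ∎

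### 8.2. Removing a Gaussian factor

Write $N_v=\mathcal N(0,vI_j)$, so that $N_0$ is the point mass at zero. The next lemma lowers the variance by convolution with a signed measure of controlled mass.

**Lemma 9.** *There are absolute constants $c_1,C_3>0$ with the following property. Let $j,L\ge1$, $0<k\le L$, and*
$$0<\delta\le c_1\min\Big\{\frac kL,\ \frac{k^2}{Ld_j}\Big\}.$$
*Then there is a signed measure $\tau$ on $\mathbb R^j$ with $\tau(\mathbb R^j)=1$ such that*
$$\|\tau\|_{TV}\le C_3e^k,\qquad\|\tau*N_1-N_{1-\delta}\|_{TV}\le C_3e^{-2L}.$$

*Proof. Case $j\le L$.* We use the inequality $\|\mathcal F^{-1}f\|_{L^1(\mathbb R)}\le C(\|f\|_{L^2}+\|f'\|_{L^2})$. Its left side is invariant under dilations of $f$. Let $\chi$ be a smooth even function equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. Put $U=\sqrt{18L}$.

For $y\ge0$, let $\tau_y$ be the signed measure on $\mathbb R$ with Fourier transform $\cosh(y\xi)\chi(\xi/U)$. It has mass one, and after dilation the inequality gives $\|\tau_y\|_{TV}\le Ce^{3Uy}$.

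Let $G\sim\mathcal N(0,I_j)$, $y=\sqrt\delta|G|$ and $v=G/|G|$. Place $\tau_y$ on the line $\mathbb Rv$, and let $\tau$ be its expectation over $G$. By (5) in its Laplace transform form for the Gaussian law,
$$\|\tau\|_{TV}\le C\,\mathbb Ee^{3U\sqrt\delta|G|}\le C\exp\big(3U\sqrt{\delta j}+\tfrac92U^2\delta\big)\le Ce^k$$
for small $c_1$.

Since $e^{\delta|u|^2/2}=\mathbb E\cosh(y\langle u,v\rangle)$, the Fourier transform of $N_{1-\delta}-\tau*N_1$ equals
$$\mathbb E\Big[r_y(\langle u,v\rangle)\,e^{-|u-\langle u,v\rangle v|^2/2}\Big],\qquad r_y(\xi)=\cosh(y\xi)\big(1-\chi(\xi/U)\big)e^{-\xi^2/2}.$$
For fixed $G$, the integrand is the transform of the product of $\mathcal F^{-1}r_y$ and the standard Gaussian law on $v^\perp$. From $y|\xi|\le y^2+\xi^2/4$, we get
$$|r_y(\xi)|+|r_y'(\xi)|\le Ce^{2y^2-\xi^2/5}\,\mathbf 1\{|\xi|\ge U\}.$$
Since $4\delta j\le L$ and $\delta\le1/8$ for small $c_1$,
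$$\|N_{1-\delta}-\tau*N_1\|_{TV}\le Ce^{-U^2/6}\,\mathbb Ee^{2\delta|G|^2}\le Ce^{-3L+4\delta j}\le Ce^{-2L}.$$

*Case $j>L$.* Put $B=\frac1{16}\sqrt{L/j}$ and $m=\lceil4L\rceil$. Then $\delta\le B$ for small $c_1$. Let $v_0,\dots,v_m$ be the extremal points of the Chebyshev polynomial $T_m$, transported to $[1,1+2B]$. Let $l_0,\dots,l_m$ be the associated Lagrange polynomials, and set
$$\tau=\sum_{i=0}^ml_i(1-\delta)\,N_{v_i-1}.$$
This measure has mass one. The coefficients alternate in sign, so for small $c_1$,
$$\|\tau\|_{TV}\le T_m(1+\delta/B)\le\exp\big(m\sqrt{2\delta/B}\big)\le e^k.$$

The density of $N_v$ extends holomorphically to $\operatorname{Re}v>0$, with $L^1$-norm $(|v|/\operatorname{Re}v)^{j/2}$. On the circle $|v-1|=8B$, this norm is at most $e^{64jB^2}=e^{L/4}$. Hermite's formula for the interpolation error reads
$$N_{1-\delta}-\tau*N_1=\frac1{2\pi i}\oint_{|v-1|=8B}\ \prod_{l=0}^m\frac{1-\delta-v_l}{v-v_l}\ \frac{N_v\,dv}{v-1+\delta}.$$
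Each ratio in the product has modulus at most $1/2$. So the total variation is at most $2^{-m}e^{L/4}\le e^{-2L}$. ∎

**Lemma 10.** *Let $\tau=\tau_+-\tau_-$ be the Jordan decomposition of a signed measure of mass one. Let $0<\delta\le1$ and $\eta>0$, and assume $\eta\|\tau_+\|_{TV}\le a\le1/4$. There are noise laws $\nu_0,\nu_1$ with*
$$N_1*\nu_0-N_{1-\delta}*\nu_1=\eta\,(\tau*N_1-N_{1-\delta})$$
*whose characteristic functions satisfy*
$$|\psi_i(u)|\ge\exp\big(-4a-\min\{\delta|u|^2,\log(1/\eta)\}\big).$$

*Proof.* Put $a'=\eta\|\tau_+\|_{TV}$ and
$$\nu_0=(1-a')N_0+\eta\tau_+,\qquad\nu_1=\big((1-a')N_0+\eta\tau_-\big)*N_\delta+\eta N_0.$$
Both are probability measures, and the identity is immediate. Moreover, $\operatorname{Re}\psi_0\ge1-2a\ge e^{-4a}$ and $\operatorname{Re}\psi_1(u)\ge(1-2a)e^{-\delta|u|^2/2}+\eta$. ∎

### 8.3. Proof of the lower bounds in Theorem 7 and Corollary 6

*Theorem 7.* Constants here depend on $\beta$ and $T$. The minimax risk does not increase with $n$, so we may assume that $L=\log n$ is large. Partition $\{1,\dots,r\}$ into the non-empty blocks
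$$I_l=\{j\le r:2^{l-1}\le t_j<2^l\}.$$
Their number $K$ is at most $C\log L$. For a small $\theta\le c_1$, put
$$a=\frac{1\wedge T}{4K},\qquad\kappa_l=2^{l\beta/2},\qquad\epsilon_l=\theta\,2^{-l}\kappa_l.$$
Then $\theta\delta_j/2\le\epsilon_l\le\theta\delta_j$ for $j\in I_l$.

We apply Lemma 10 in $\mathbb R^{I_l}$ with $\delta=\epsilon_l$. Let $j=\max I_l$ and $k=t_j^{\beta/2}$. There are two cases.

- If $t_j<L^{2/\beta}$, then $t_j\ge L$ and $kt_j\ge Ld_j$. Hence $\epsilon_l\le\theta k/t_j$ satisfies the condition of Lemma 9. Take $\tau$ from that lemma and $\eta=a/\|\tau_+\|_{TV}$. Since $k\ge L^{\beta/2}$, we have $\log(1/\eta)\le k+\log(C_3/a)\le2\kappa_l$ for large $L$.
- If $t_j=L^{2/\beta}$, take $\tau=N_0$ and $\eta=n^{-2}$. Again $\log(1/\eta)=2L\le2\kappa_l$.

In both cases, the two observation laws on the block differ by at most $Cn^{-2}$ in total variation.

Take products over the blocks, and set the remaining $p-r$ coordinates equal to zero. Splitting the following sum at $2^l=\theta|u|^2$ gives two geometric series, so both noise laws satisfy
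$$-\log|\psi(u)|\le T+\sum_l\min\{\epsilon_l|u|^2,2\kappa_l\}\le T+C_\beta\,\theta^{\beta/2}|u|^\beta.$$
They therefore belong to $\mathcal H'_\beta(T)$ for small $\theta$.

The two covariance matrices are diagonal and lie in $\mathcal S_r$. Their difference is at least $(\theta/2)E_r(L)$. The laws of the two samples differ by at most $CK/n\to0$ in total variation. Le Cam's two-point method [23, Ch. 2] gives the claim for every unitarily invariant norm. ∎

*Corollary 6.* Constants here depend on $T$, $\gamma$ and $\kappa$. Apply Lemma 9 with
$$j=p,\qquad L=(\kappa+\gamma)\log p,\qquad k=\tfrac\gamma4\log p,\qquad\delta=\frac{c_1k^2}{L^{3/2}\sqrt p}\asymp\sqrt{\frac{\log p}p}.$$
Then apply Lemma 10 with $a=(1\wedge T)/4$ and $\eta=a/\|\tau_+\|_{TV}\ge cp^{-\gamma/4}$.

Let $p$ be large. For $t\ge p^{1/3}$, we have $\log(1/\eta)\le\gamma\log(1+t)$. For $t\le p^{1/3}$, we have $\delta t\le\gamma\log(1+t)$. Thus both noise laws belong to $\mathcal H(h)$.

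The covariance matrices are $I_p$ and $(1-\delta)I_p$. The laws of the two samples differ by at most $C_3ne^{-2L}\to0$ in total variation. Le Cam's method gives the lower bound $c\sqrt{\log p/p}$ for both normalized losses. ∎

## References

[1] Belomestny, D. and Trabs, M. (2018). Low-rank diffusion matrix estimation for high-dimensional time-changed Lévy processes. *Ann. Inst. Henri Poincaré Probab. Stat.* 54.

[2] Belomestny, D., Trabs, M. and Tsybakov, A. B. (2019). Sparse covariance matrix estimation in high-dimensional deconvolution. *Bernoulli* 25, 1901–1938.

[3] Bickel, P. J. and Levina, E. (2008). Covariance regularization by thresholding. *Ann. Statist.* 36.

[4] Butucea, C. and Matias, C. (2005). Minimax estimation of the noise level and of the deconvolution density in a semiparametric convolution model. *Bernoulli* 11, 309–340.

[5] Carpentier, A., Delattre, S., Roquain, E. and Verzelen, N. (2021). Estimating minimum effect with outlier selection. *Ann. Statist.* 49.

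[6] Chierichetti, F., Dasgupta, A., Kumar, R. and Lattanzi, S. (2014). Learning entangled single-sample Gaussians. *Proc. SODA*.

[7] Diakonikolas, I., Iakovidis, G., Kane, D. M. and Pittas, T. (2025). Efficient multivariate robust mean estimation under mean-shift contamination. arXiv:2502.14772.

[8] Diakonikolas, I., Kane, D. M., Liu, S. and Pittas, T. (2025). Entangled mean estimation in high-dimensions. arXiv:2501.05425.

[9] Edmonds, J. (1965). Maximum matching and a polyhedron with 0,1-vertices. *J. Res. Nat. Bur. Standards* 69B.

[10] Gassiat, É., Le Corff, S. and Lehéricy, L. (2022). Deconvolution with unknown noise distribution is possible for multivariate signals. *Ann. Statist.* 50.

[11] Goldberg, P. W. and Jerrum, M. R. (1995). Bounding the Vapnik–Chervonenkis dimension of concept classes parameterized by real numbers. *Mach. Learn.* 18.

[12] Jacod, J. and Reiß, M. (2014). A remark on the rates of convergence for integrated volatility estimation in the presence of jumps. *Ann. Statist.* 42.

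[13] Kadkhodaie, Z., Pooladian, A.-A., Chewi, S. and Simoncelli, E. P. (2026). Blind denoising diffusion models and the blessings of dimensionality. arXiv:2602.09639.

[14] Kotekal, S. and Gao, C. (2024). Optimal estimation of the null distribution in large-scale inference. arXiv:2401.06350.

[15] Ledoux, M. (2001). *The Concentration of Measure Phenomenon*. Amer. Math. Soc.

[16] Ma, Z. and Wu, Y. (2015). Volume ratio, sparsity, and minimaxity under unitarily invariant norms. *IEEE Trans. Inform. Theory* 61.

[17] Marcus, A. W., Spielman, D. A. and Srivastava, N. (2015). Interlacing families I: Bipartite Ramanujan graphs of all degrees. *Ann. of Math.* 182.

[18] Matias, C. (2002). Semiparametric deconvolution with unknown noise variance. *ESAIM Probab. Stat.* 6, 271–292.

[19] Polyanskiy, Y., Suresh, A. T. and Wu, Y. (2017). Sample complexity of population recovery. *Proc. COLT*.

[20] Ransford, T. (1995). *Potential Theory in the Complex Plane*. Cambridge Univ. Press.

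[21] Rousseeuw, P. J. (1985). Multivariate estimation with high breakdown point. In *Mathematical Statistics and Applications*, Vol. B. Reidel.

[22] Shen, Z. (2026). A statistical theory for blind denoising: minimax estimation of the noise level from a single sample. arXiv:2609.33008.

[23] Tsybakov, A. B. (2009). *Introduction to Nonparametric Estimation*. Springer.

[24] Vershynin, R. (2018). *High-Dimensional Probability*. Cambridge Univ. Press.

[25] Yatracos, Y. G. (1985). Rates of convergence of minimum distance estimators and Kolmogorov's entropy. *Ann. Statist.* 13.

[26] Youssef, P. (2014). A note on column subset selection. *Int. Math. Res. Not.* 2014(23).
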